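\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}

\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bM}{\mathbf{M}}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\Aut}{Aut}

\title[Verbal subgroups with few generators]{Verbal subgroups with few generators in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Verbal width, outer commutator words, finite groups, profinite groups}
\subjclass[2020]{20F12, 20F10, 20D60, 20E18}

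\begin{document}

\begin{abstract}
Macdonald showed that the commutator width of a finite group can be arbitrarily large even if the derived subgroup is cyclic.
We determine how far the width of an outer commutator word $w$ in an arbitrary finite group $G$ is controlled by the number $d$ of generators of the verbal subgroup $w(G)$.
If at most $t\ge 2$ primes divide $|w(G):w(G)'|$, then the width is at most $\log t$ times a function of $w$ and $d$.
The factor $\log t$ is needed for every non-trivial commutator word, already when $w(G)$ is cyclic.
It follows that a non-trivial word has width bounded in terms of $d$ if and only if it is not a commutator word.
We also give the corresponding results for profinite groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $w$ be a word in $n$ variables, that is, an element of the free group $F_n$.
For a group $G$, we write $G_w$ for the set of values $w(g_1,\ldots,g_n)$ with $g_i\in G$, and $w(G)$ for the verbal subgroup $\langle G_w\rangle$.
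The \emph{width} $\wid(w,G)$ is the least $m\le\infty$ such that every element of $w(G)$ is a product of at most $m$ elements of $G_w\cup G_w^{-1}$.
We call $w$ a \emph{commutator word} if $w\in F_n'$.

Our main concern is with \emph{outer commutator words}.
A single variable is such a word, and so is $[\alpha,\beta]$ whenever $\alpha$ and $\beta$ are outer commutator words in disjoint sets of variables.
The lower central words $\gamma_r$ and the derived words $\delta_k$ are the best known examples.

There are two classical ways of bounding the width of a word in a finite group.
The first uses the number of generators of $G$.
Nikolov and Segal obtained such bounds for the words $\gamma_r$ and for all non-commutator words (\cite{NS1}, \cite{NS2}).
However, by an example of Roman'kov \cite{Rom}, no such bound exists for $\delta_2=[[x_1,x_2],[x_3,x_4]]$.

The second way is older, and uses the number of generators of $w(G)$ while leaving $G$ unrestricted.
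Rodney \cite{Rod} proved that a cyclic derived subgroup of a nilpotent group consists of commutators, and Dark and Newell \cite{DN} did the same for $\gamma_r$.
Guralnick \cite{G2} dealt with abelian derived subgroups of small rank.
For finite $p$-groups with a $2$-generator verbal subgroup, the width is $1$ if $w=\gamma_2$, by Fern\'andez-Alcober and de las Heras \cite{FH}, and if $w=\gamma_r$ and $p$ is odd, by de las Heras and Morigi \cite{HM}.

Outside nilpotent groups there is an obstruction.
Macdonald \cite{M} constructed finite groups with cyclic derived subgroup and arbitrarily large commutator width, and Dark and Newell \cite{DN} gave analogous examples for $\gamma_r$.
For cyclic $G'$, Guralnick \cite{G1} related the commutator width to the prime divisors of $|G'|$.

This leaves two questions.
For which words does Macdonald's obstruction occur?
And when it occurs, is it the only thing that prevents a bound in terms of the number of generators of $w(G)$?
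We answer the first question for all words, and the second for all outer commutator words.
No solubility assumption is made on $G$ or on $w(G)$.

\begin{theoremA}
Let $w$ be an outer commutator word in $n$ variables and let $G$ be a finite group.
Suppose that $w(G)$ can be generated by $d\ge 1$ elements and that at most $t\ge 2$ primes divide $|w(G):w(G)'|$.
Then
$$
\wid(w,G)\le f(n,d)\log t,
$$
where $f(n,d)$ depends only on $n$ and $d$.
If $w(G)$ is nilpotent, then $\wid(w,G)\le C(n)(d+\log t)$, where $C(n)$ depends only on $n$.
\end{theoremA}

The next result shows that the dependence on $t$ is the correct one for every outer commutator word with $n\ge2$.
It also identifies the words whose width is bounded in terms of $d$.

\begin{theoremB}
Let $w$ be a non-trivial word.
\begin{enumerate}
\item If $w$ is a commutator word, then there exists $\kappa>0$ with the following property.
For every $t\ge1$ there is a finite supersoluble group $G$ such that $w(G)$ is cyclic, its order is a product of $t$ distinct primes, and it cannot be generated by fewer than $\kappa\log t$ values of $w$.
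In particular, $\wid(w,G)\ge\kappa\log t$.
\item If $w$ is not a commutator word, then its width in a finite group $G$ is bounded in terms of $w$ and the number of generators of $w(G)$.
\end{enumerate}
\end{theoremB}

Part (ii) can also be read off from \cite[Theorem 1.4]{NS2} and the solution of the restricted Burnside problem.
We obtain it from a reduction to abelian verbal subgroups that is valid for every word (Theorem \ref{theorem reduction}).

Both theorems have consequences for a profinite group $G$.
Here $w(G)$ still denotes the subgroup generated abstractly by $G_w$, and a bar denotes topological closure.

\begin{theoremC}
\leavevmode
\begin{enumerate}
\item Let $w$ be an outer commutator word, let $G$ be a profinite group and put $H=\overline{w(G)}$.
If $H$ is topologically finitely generated and only finitely many primes divide the order of $H/\overline{H'}$, then $w$ has finite width in $G$ and $w(G)$ is closed.
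\item For every non-trivial commutator word $w$ there is a prosupersoluble group $G$ such that $\overline{w(G)}$ is procyclic and $w(G)$ is not closed.
\end{enumerate}
\end{theoremC}

The proof of Theorem A has three ingredients.
The first is a series of $w(G)$ in whose factors the powers of suitable values are again values.
Series of this kind are due to Fern\'andez-Alcober and Morigi \cite{FM} and to Fern\'andez-Alcober and Pintonello \cite{FP}; we construct a simple version of them.
The second is a probability distribution on the values that is not concentrated on any proper subgroup, normal or not (Lemma \ref{lemma distribution}).
This is what allows us to treat all primes at once, at a logarithmic cost.
The third is a pair of theorems of Nikolov and Segal \cite{NS2}, together with a theorem of Shalev \cite{Sh}.
Only the third ingredient depends on the classification of finite simple groups.

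We have not tried to optimize the constants.
In particular, we do not decide whether a cyclic verbal subgroup of an outer commutator word in a finite $p$-group must consist of values.
Nor do we extend Theorem A to arbitrary words, which would solve the conciseness problem for residually finite groups (Remark \ref{remark concise}).

\medskip

\textit{Notation and organization.\/}
We use the conventions $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$.
The terms of the derived series are $G^{(0)}=G$, $G^{(1)}=G'$, and so on, and $d(G)$ is the least size of a generating set of $G$.
Logarithms are natural unless a base is shown.
When $w$ and $G$ are fixed, the \emph{length} $\|g\|$ of $g\in w(G)$ is the least number of factors needed to write $g$ as a product of elements of $G_w\cup G_w^{-1}$.

Section \ref{section preliminaries} collects some facts on outer commutator words and on generation.
Theorem A is proved in Section \ref{section nilpotent} when $w(G)$ is nilpotent, and in Section \ref{section general} in general.
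Sections \ref{section examples} and \ref{section profinite} contain the proofs of Theorems B and C.

\section{Preliminaries}
\label{section preliminaries}

The length is subadditive, and it is invariant under inversion and under conjugation in $G$.
Hence
\begin{equation}
\label{eq length}
\|[h,y]\|\le 2\|y\|\quad\text{for all }h\in G\text{ and }y\in w(G).
\end{equation}
We will also use the identities
\begin{equation}
\label{eq identities}
[xy,z]=[x,z]^y[y,z],\qquad [x,yz]=[x,z][x,y]^z=[x,y][x^y,z].
\end{equation}

Let $w$ be an outer commutator word in $n$ variables and let $\bN=(N_1,\ldots,N_n)$ be a tuple of normal subgroups of a group $G$.
We write $w(\bN)$ for the normal subgroup generated by the elements $w(x_1,\ldots,x_n)$ with $x_j\in N_j$.
If $\bM$ is a second such tuple, with $M_j\le N_j$ for all $j$, we put
$$
w(\bN\mid\bM)=\prod_{j=1}^n w(N_1,\ldots,N_{j-1},M_j,N_{j+1},\ldots,N_n).
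$$
When $w=[\alpha,\beta]$, we apply $\alpha$ and $\beta$ to an $n$-tuple by ignoring the entries that do not correspond to their variables.
The following facts are standard.

\begin{lemma}
\label{lemma standard}
With the notation above, the following hold.
\begin{enumerate}
\item If $w=[\alpha,\beta]$, then $w(\bN)=[\alpha(\bN),\beta(\bN)]$.
\item $w(\bN)\le N_j$ for every $j$, and $G^{(n-1)}\le w(G)$.
\item If $x_j,y_j\in N_j$ and $x_j\equiv y_j\pmod{M_j}$ for every $j$, then
$$
w(x_1,\ldots,x_n)\equiv w(y_1,\ldots,y_n)\pmod{w(\bN\mid\bM)}.
$$
\end{enumerate}
\end{lemma}
\begin{proof}
The values of a word on $\bN$ form a normal subset of $G$.
Thus $\alpha(\bN)$ and $\beta(\bN)$ are generated as subgroups by such values, and these generators commute modulo $w(\bN)$.
This gives (i), and (ii) follows from (i) by induction on $n$.

Part (iii) is clear for $n=1$.
Let $w=[\alpha,\beta]$ and put $A=\alpha(\bN)$, $B=\beta(\bN)$, $A_1=\alpha(\bN\mid\bM)$ and $B_1=\beta(\bN\mid\bM)$.
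By (i) we have $w(\bN\mid\bM)=[A_1,B][A,B_1]$.
If $a\in A$, $b\in B$, $a_1\in A_1$ and $b_1\in B_1$, then \eqref{eq identities} gives
$$
[a_1a,b_1b]\equiv[a,b_1b]\equiv[a,b]\pmod{w(\bN\mid\bM)}.
$$
Now apply the inductive hypothesis to $\alpha$ and $\beta$.
\end{proof}

An outer commutator word is multiplicative in each variable, up to conjugation of its entries.
We use this in the following form, taken from \cite{HM} (Lemma 2.8 of the arXiv version).

\begin{lemma}
\label{lemma twist}
Let $w$ be an outer commutator word in $n$ variables, let $G$ be a group and let $1\le i\le n$.
For all $g,h\in G$ and $x_j\in G$ $(j\neq i)$, there exist $h_1,\ldots,h_n$ in the normal closure of $h$ such that
\begin{multline*}
w(x_1,\ldots,x_{i-1},gh,x_{i+1},\ldots,x_n)\\
=w(x_1^{h_1},\ldots,x_{i-1}^{h_{i-1}},g^{h_i},x_{i+1}^{h_{i+1}},\ldots,x_n^{h_n})\,
w(x_1,\ldots,x_{i-1},h,x_{i+1},\ldots,x_n).
\end{multline*}
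\end{lemma}

The logarithm in Theorem A comes from the next definition and lemma.

\begin{definition}
Let $0<c\le 1$.
A random element $v$ of a finite group $Z$ is \emph{$c$-spread} if $\Pr(v\notin D)\ge c$ for every proper subgroup $D$ of $Z$.
\end{definition}

\begin{lemma}
\label{lemma generation}
Let $Z$ be a finite abelian group with $d(Z)\le d$ whose order has at most $t$ prime divisors, where $d,t\ge1$.
Let $v$ be a $c$-spread random element of $Z$.
If $m\ge 2(d+\log t)/c$ is an integer, then $Z$ can be generated by $m$ elements of the support of $v$.
\end{lemma}
\begin{proof}
Let $v_1,\ldots,v_m$ be independent copies of $v$.
For a prime $p$ dividing $|Z|$ and $0\le j\le m$, let $r_{p,j}$ be the dimension of $Z/Z^p\langle v_1,\ldots,v_j\rangle$ over $\F_p$, and put $X_{p,j}=2^{r_{p,j}}-1$.
We always have $X_{p,j+1}\le X_{p,j}$.

Condition on $v_1,\ldots,v_j$.
If $r_{p,j}>0$, then $Z^p\langle v_1,\ldots,v_j\rangle$ is a proper subgroup, so $v_{j+1}$ lies outside it with probability at least $c$.
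In that case the dimension drops and $X_{p,j+1}\le X_{p,j}/2$.
Hence $\mathbb{E}X_{p,j+1}\le(1-c/2)\,\mathbb{E}X_{p,j}$, and so
$$
\mathbb{E}\sum_p X_{p,m}\le t\,2^d\exp(-cm/2)<1.
$$
The sum is a non-negative integer, so it is zero with positive probability.
When it is zero, $v_1,\ldots,v_m$ lie in no maximal subgroup of $Z$, and hence they generate $Z$.
\end{proof}

Finally, we state the results needed in Section \ref{section general}.
For a finite group $X$, let $X_0$ be the intersection of all normal subgroups $T$ such that $X/T$ is almost simple, with $X_0=X$ if there are none.
The following statements are Theorems 1.1 and 1.2 of \cite{NS2}, the latter in the case where the normal subgroup is the whole group.

\begin{theorem}[Nikolov and Segal]
\label{theorem NS}
Let $X$ be a finite group with $d(X)\le d$, and let $Y\subseteq X$ with $|Y|\le r$.
\begin{enumerate}
\item If $X=X_0\langle Y\rangle=X'\langle Y\rangle$, then $X$ is generated by a set of conjugates of elements of $Y$ whose size is bounded in terms of $r$ and $d$.
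\item If $Y=Y^{-1}$ generates $X$, then every element of $X'$ is a product of commutators $[x,y]$ with $x\in X$ and $y\in Y$, the number of factors being bounded in terms of $r$ and $d$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Shalev \cite{Sh}]
\label{theorem Shalev}
For every non-trivial word $w$ there is an integer $\nu=\nu(w)$ such that, in a finite non-abelian simple group of order greater than $\nu$, every element is a product of three values of $w$.
\end{theorem}

\section{Proof of Theorem A when $w(G)$ is nilpotent}
\label{section nilpotent}

In this section $w$ is an outer commutator word in $n$ variables.
We filter $w(G)$ by letting each variable run through its own term of the derived series of $G$.

\begin{definition}
Let $e=(e_1,\ldots,e_n)$ be a tuple of non-negative integers.
An \emph{$e$-value} of $w$ is an element $w(x_1,\ldots,x_n)$ with $x_j\in G^{(e_j)}$ for all $j$.
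We put
$$
w_e=w(G^{(e_1)},\ldots,G^{(e_n)})\qquad\text{and}\qquad w_e^+=\prod_{j=1}^n w_{e+\varepsilon_j},
$$
where $\varepsilon_1,\ldots,\varepsilon_n$ is the standard basis of $\Z^n$.
\end{definition}

Tuples are ordered componentwise.
If $e\le e'$, then every $e'$-value is an $e$-value.

\begin{lemma}
\label{lemma linear}
Let $G$ be a group, let $e$ be as above and let $k\ge\max_j e_j$.
\begin{enumerate}
\item If $x_j\in G^{(e_j)}$ and $h_j\in G^{(k)}$ for all $j$, then
$$
w(x_1^{h_1},\ldots,x_n^{h_n})\equiv w(x_1,\ldots,x_n)\pmod{w_e^+}.
$$
In particular, $[w_e,G^{(k)}]\le w_e^+$.
\item Every power of an $e$-value is congruent modulo $w_e^+$ to an $e$-value.
\end{enumerate}
\end{lemma}
\begin{proof}
Both $x_j$ and $h_j$ lie in $G^{(e_j)}$, so $x_j^{h_j}\equiv x_j$ modulo $G^{(e_j+1)}$.
The congruence in (i) therefore follows from Lemma \ref{lemma standard} (iii).
Taking all the $h_j$ equal, we see that $G^{(k)}$ centralizes the generators of $w_e$ modulo $w_e^+$.

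For (ii), choose $i$ with $e_i=\max_j e_j$, and fix $x_j\in G^{(e_j)}$ for $j\ne i$.
If $g,h\in G^{(e_i)}$, then the conjugating elements in Lemma \ref{lemma twist} lie in $G^{(e_i)}$.
By (i), they can be omitted modulo $w_e^+$.
Thus
$$
g\longmapsto w(x_1,\ldots,x_{i-1},g,x_{i+1},\ldots,x_n)\,w_e^+
$$
is a homomorphism from $G^{(e_i)}$ to $w_e/w_e^+$, and (ii) follows.
\end{proof}

We now construct well spread random values.
It is important for the induction that the subgroups to be avoided are not assumed to be normal.

\begin{lemma}
\label{lemma distribution}
Let $G$ be a finite group with $G^{(\ell)}=1$, where $\ell\ge1$, and put $c_n=2^{-n}\ell^{-n^2}$.
For every $e$, there is a $c_n$-spread random element of $w_e$ whose support consists of $e$-values of $w$.
\end{lemma}
\begin{proof}
We use induction on $n$.
If $n=1$, take a uniformly distributed element of $G^{(e_1)}$.
If $w_e=1$, take the identity element.
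So let $w=[\alpha,\beta]$, where $\alpha$ and $\beta$ have $r$ and $s$ variables respectively, and let $w_e\ne1$.
Then $e_j<\ell$ for all $j$, by Lemma \ref{lemma standard} (ii).

Let $\mathcal{E}$ be the set of all tuples $u\ge e$ whose entries are less than $\ell$.
We define a random $e$-value $v=[a,b]$ as follows.
First choose $u\in\mathcal{E}$ uniformly.
Then choose $a\in\alpha_u$ and $b\in\beta_u$ independently, according to the distributions given by the inductive hypothesis.

Let $D$ be a proper subgroup of $w_e$.
Fix $u\in\mathcal{E}$ maximal subject to $w_u\not\le D$.
For each $j$, either $u+\varepsilon_j\in\mathcal{E}$ or $w_{u+\varepsilon_j}=1$, and hence
$$
w_u^+\le D.
$$
This particular $u$ is chosen with probability at least $\ell^{-n}$, and we condition on that event.
Put $A=\alpha_u$ and $B=\beta_u$, so that $[A,B]=w_u$.

Since $[a,b]\in D$ if and only if $[b,a]\in D$, we may assume by symmetry that the largest entry $k$ of $u$ occurs at a variable of $\alpha$.
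Then $A\le G^{(k)}$, and Lemma \ref{lemma linear} (i), applied to $\beta$, gives $[B,A]\le\beta_u^+$.
Consequently
$$
[[A,B],A]\le[A,\beta_u^+]\le w_u^+.
$$
By \eqref{eq identities}, the map $x\mapsto[x,y]\,w_u^+$ is then a homomorphism on $A$ for every $y\in B$.
As $w_u^+\le D$, it follows that
$$
A_y=\{x\in A\mid [x,y]\in D\}
$$
is a subgroup of $A$.

Next, consider
$$
B^*=\{y\in B\mid A_y=A\}.
$$
The identity $[x,yz]=[x,y][x^y,z]$ and the normality of $A$ show that $B^*$ is closed under products, so it is a subgroup of $B$.
It is a proper subgroup, because $[A,B]\not\le D$.
Therefore $b\notin B^*$ with probability at least $c_s$.
For each such $b$ the subgroup $A_b$ is proper in $A$, so $a\notin A_b$ with probability at least $c_r$.
Altogether,
$$
\Pr(v\notin D)\ge\ell^{-n}c_rc_s=2^{-n}\ell^{-(n+r^2+s^2)}\ge c_n,
$$
where the last inequality holds because $n=r+s\le 2rs$.
\end{proof}

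\begin{theorem}
\label{theorem nilpotent}
Let $G$ be a finite group such that $w(G)$ is nilpotent.
Suppose that $d(w(G))\le d$ and that at most $t$ primes divide $|w(G):w(G)'|$, where $d,t\ge1$.
Then
$$
\wid(w,G)\le C(n)(d+\log t),\qquad\text{where } C(n)=3\cdot 2^n\,n^{n^2}(n^n+2).
$$
\end{theorem}
\begin{proof}
Put $H=w(G)$ and $c=2^{-n}n^{-n^2}$.
Let $m=\lceil 2(d+\log t)/c\rceil$, and note that $m\le 3(d+\log t)/c$.

Suppose first that $H$ is abelian.
Then $G^{(n)}=1$ by Lemma \ref{lemma standard} (ii).
Every $w_e$ is a subgroup of $H$, so it can be generated by $d$ elements and its order has at most $t$ prime divisors.
By Lemma \ref{lemma distribution} with $\ell=n$ and Lemma \ref{lemma generation}, the subgroup $w_e$ is generated by $m$ of its $e$-values.
Each element of $w_e$ is a product of powers of these $m$ values.
By Lemma \ref{lemma linear} (ii), it is congruent modulo $w_e^+$ to a product of $m$ values of $w$.

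For $k\ge 0$, let $Z_k$ be the product of all $w_e$ with $e_1+\cdots+e_n=k$.
Then $H=Z_0\ge Z_1\ge\cdots$, this series reaches $1$, and $w_e^+\le Z_{k+1}$ for each factor $w_e$ of $Z_k$.
So every element of $Z_k$ is congruent modulo $Z_{k+1}$ to a product of values, with at most $m$ of them for each non-trivial factor $w_e$ of $Z_k$.
There are at most $n^n$ tuples $e$ with $w_e\neq1$, and hence $\wid(w,G)\le n^nm$.

Now let $H$ be nilpotent, and apply the above to $G/H'$.
Every element of $H$ is congruent modulo $H'$ to an element of length at most $n^nm$.
Also, the case $e=(0,\ldots,0)$ provides values $v_1,\ldots,v_m$ that generate $H$ modulo $H'$.
Since $H$ is nilpotent, they generate $H$, and every element of $H'$ has the form $[h_1,v_1]\cdots[h_m,v_m]$ with $h_i\in H$ (see \cite[Lemma 1.23]{DDMS}).
By \eqref{eq length}, we conclude that $\wid(w,G)\le(n^n+2)m$.
\end{proof}

\section{Proof of Theorem A in the general case}
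\label{section general}

If $w(G)$ is not nilpotent, then values that generate it modulo $w(G)'$ need not generate it.
We repair this by passing to conjugates and by adding a few more values.
The argument works for every word.

\begin{theorem}
\label{theorem reduction}
Let $w$ be a non-trivial word and let $d\ge1$.
There is a constant $K=K(w,d)$ such that
$$
\wid(w,G)\le K\cdot\max\{1,\wid(w,G/w(G)')\}
$$
for every finite group $G$ with $d(w(G))\le d$.
\end{theorem}
\begin{proof}
In this proof, \emph{bounded} means bounded in terms of $w$ and $d$.
Put $H=w(G)$ and $L=\max\{1,\wid(w,G/H')\}$, and call $y\in H$ \emph{short} if $\|y\|\le 3L$.
Values of $w$ are short, and so are conjugates and inverses of short elements.
Every coset of $H'$ in $H$ contains a short element.
We claim that $H$ is generated by a bounded number of short elements.

Let $R$ be the last term of the derived series of $H$.
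Choose $d$ short elements that generate $H$ modulo $H'$.
The group $H/R$ is soluble, so $(H/R)_0=H/R$.
By Theorem \ref{theorem NS} (i), there is a set $Y_1$ of short elements, of bounded size, such that
$$
H=R\langle Y_1\rangle.
$$

We now work in $\widetilde H=H/H_0$, and use a tilde for images in this group.
If $H/T$ is almost simple, then the image of $R$ in $H/T$ is the socle, because outer automorphism groups of finite simple groups are soluble.
Thus $\widetilde R$ is a subdirect product of non-abelian simple groups, and so it is a direct product of such groups.
Write $\widetilde R=U\times V$, where $U$ is the product of the simple factors of order greater than the constant $\nu$ of Theorem \ref{theorem Shalev}, and $V$ is the product of the others.
Both $U$ and $V$ are normal in $\widetilde H$.

Let us check that $|V|$ is bounded.
Let $J$ be the intersection of the normal subgroups of $H$ of index at most $\nu!$.
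Since $d(H)\le d$, the index $|H:J|$ is bounded.
Suppose that $H/T$ is almost simple with socle $S$.
If $|S|\le\nu$, then $|H:T|\le|\Aut S|\le\nu!$, so $J\le T$.
If $|S|>\nu$, then the image of $V$ in $H/T$ is a normal subgroup of $S$ whose composition factors have order at most $\nu$, so it is trivial.
Hence $V\cap\widetilde J$ has trivial image in every such quotient $H/T$.
It follows that $V\cap\widetilde J=1$ and $|V|\le|H:J|$.

The subgroup $U\langle\widetilde Y_1\rangle$ has index at most $|V|$ in $\widetilde H$.
Since $H$ is generated by $G_w$, we can add at most $\log_2|V|$ values to $Y_1$ and obtain a set $Y_2$ with $\widetilde H=U\langle\widetilde Y_2\rangle$.
Write each of $d$ generators of $\widetilde H$ as an element $u_i\in U$ times an element of $\langle\widetilde Y_2\rangle$.
Then $\widetilde H=\langle\widetilde Y_2,u_1,\ldots,u_d\rangle$.
By Theorem \ref{theorem Shalev}, applied in each simple factor of $U$, every $u_i$ is a product of three values of $w$ in $U$.
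It is therefore the image of a short element.
Adding these $d$ short elements to $Y_2$, we obtain a set $Y_3$ of short elements, of bounded size, such that
$$
H=H_0\langle Y_3\rangle=H'\langle Y_3\rangle.
$$
A second application of Theorem \ref{theorem NS} (i) proves the claim.

We may take the resulting generating set $Y$ to be closed under inversion.
By Theorem \ref{theorem NS} (ii), every element of $H'$ is a product of a bounded number of commutators $[h,y]$ with $h\in H$ and $y\in Y$.
Each of them has length at most $6L$, by \eqref{eq length}.
As every coset of $H'$ in $H$ contains a short element, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem A]
The statement for nilpotent $w(G)$ is Theorem \ref{theorem nilpotent}.
In general, the verbal subgroup of $G/w(G)'$ is the abelian group $w(G)/w(G)'$.
Theorems \ref{theorem nilpotent} and \ref{theorem reduction} then give
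$$
\wid(w,G)\le K(w,d)\,C(n)(d+\log t)\le K(w,d)\,C(n)(2d+1)\log t,
$$
since $\log t>1/2$.
There are only finitely many outer commutator words in $n$ variables, so the coefficient of $\log t$ is bounded in terms of $n$ and $d$.
\end{proof}

\begin{remark}
\label{remark concise}
Suppose that the width of some word $w$ in finite groups is bounded in terms of $d$ and $t$.
Let $G$ be a finite group with $|G_w|\le m$.
The centre of $w(G)$ has index at most $m!$, so $|w(G)'|$ is bounded in terms of $m$ by Schur's theorem.
Each Sylow subgroup of $w(G)/w(G)'$ is the verbal subgroup of a quotient of $G$, and it is generated by $m$ values.
In that quotient the width is bounded in terms of $w$ and $m$, and hence so is the order of the Sylow subgroup.
This bounds the primes involved as well, so $|w(G)|$ is bounded in terms of $w$ and $m$.
It follows that $w(G)$ is finite whenever $G$ is residually finite and $G_w$ is finite.
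Whether every word has this property is a well-known open problem (see \cite{AS}).
\end{remark}

\section{Proof of Theorem B}
\label{section examples}

As in Macdonald's examples \cite{M}, we let a large elementary abelian group act on groups of pairwise coprime orders, so that any small set of elements acts trivially on one of them.
The following lemma provides suitable factors for an arbitrary commutator word.

\begin{lemma}
\label{lemma block}
Let $w$ be a non-trivial commutator word.
Then there exist a prime $q$, an integer $s\ge2$ and infinitely many primes $p$ with the following property.
The group $\Phi=(C_q)^s$ acts on a finite $p$-group $P$ in such a way that $P\rtimes\Phi$ is supersoluble, $w(P)=1$, and $w(P\rtimes\Phi)$ is a subgroup of $P$ of order $p$.
\end{lemma}
\begin{proof}
Let $w\in F_n'$, and consider the Magnus embedding $x_i\mapsto1+X_i$ of $F_n$ in the ring of power series over $\Z$ in non-commuting variables.
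It sends $w$ to
$$
1+\lambda(X_1,\ldots,X_n)+\text{terms of higher degree},
$$
where $\lambda$ is a non-zero homogeneous polynomial of some degree $s\ge2$.
A product of $s$ strictly upper triangular $s\times s$ matrices is zero.
Hence $w$ is a law in the group of upper unitriangular $s\times s$ matrices over any field.

On the other hand, $\lambda$ is not an identity of the algebra of upper triangular complex $s\times s$ matrices.
This is the usual staircase argument.
If it were an identity, linearization would give a non-zero multilinear identity of degree $s$.
But the first $s$ terms of the sequence of matrix units
$$
E_{11},\ E_{12},\ E_{22},\ E_{23},\ E_{33},\ \ldots
$$
have a non-zero product in exactly one order, so no such identity exists.
Choose upper triangular matrices $A_1,\ldots,A_n$ with $\lambda(A_1,\ldots,A_n)\ne0$.
For small $z\neq0$ we then have
$$
w(1+zA_1,\ldots,1+zA_n)=1+z^s\lambda(A_1,\ldots,A_n)+O(z^{s+1})\ne1.
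$$

Thus, when $w-1$ is evaluated at generic invertible upper triangular matrices, some entry is a non-zero polynomial in the matrix entries and the inverses of the diagonal entries.
Such a polynomial cannot vanish when each variable runs independently over a sufficiently large set.
So for a large prime $q$ there are upper triangular matrices, with $q$-th roots of unity on the diagonal and integers above it, at which $w$ is not $1$.
Let $\zeta$ be a primitive $q$-th root of unity, and let $\xi\in\Z[\zeta]$ be a non-zero entry of the corresponding value of $w-1$.

There are infinitely many primes $p\equiv1\pmod q$ that do not divide the norm of $\xi$.
For each of them there is a ring homomorphism $\Z[\zeta]\to\F_p$, and it does not annihilate $\xi$.
Let $X$ be the group of upper triangular $s\times s$ matrices over $\F_p$ whose diagonal entries are $q$-th roots of unity.
Then $X=Q\rtimes\Phi$, where $Q$ is the unitriangular group.
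The group $X$ is supersoluble, $w(Q)=1$, and
$$
1\ne w(X)\le X'\le Q.
$$
By supersolubility, $w(X)$ has a subgroup $M$ of index $p$ that is normal in $X$.
The group $P=Q/M$ has the required properties.
\end{proof}

\begin{theorem}
\label{theorem examples}
Let $w$ be a non-trivial commutator word in $n$ variables, and let $q$ and $s$ be as in Lemma \ref{lemma block}.
Let $m\ge0$ and $t\ge q^{s(nm+s)}$ be integers, and let $p_1,\ldots,p_t$ be distinct primes as in that lemma.
Then there is a finite supersoluble group $G$ such that $w(G)$ is cyclic of order $p_1\cdots p_t$ and cannot be generated by $m$ values of $w$.
\end{theorem}
\begin{proof}
Let $P_i$ be the $p_i$-group given by Lemma \ref{lemma block}, and put $E=(C_q)^{nm+s}$.
There are at most $t$ epimorphisms from $E$ to $\Phi$.
List all of them, with repetitions if necessary, as $\theta_1,\ldots,\theta_t$.
Define
$$
G=(P_1\times\cdots\times P_t)\rtimes E,
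$$
where $E$ acts on $P_i$ through $\theta_i$.
Let $\pi_i:G\to P_i\rtimes\Phi$ be the epimorphism induced by $\theta_i$ and the $i$-th projection.
The group $G$ embeds in $E\times\prod_i(P_i\rtimes\Phi)$, so it is supersoluble.

Since $E$ is abelian and $w$ is a commutator word, $w(G)$ lies in $P_1\times\cdots\times P_t$.
Its projection to $P_i$ is $\pi_i(w(G))=w(P_i\rtimes\Phi)$, which has order $p_i$.
As the primes are distinct, $w(G)$ is cyclic of order $p_1\cdots p_t$.

Any $m$ values of $w$ involve at most $nm$ elements of $G$.
The images of these elements in $E$ span a subspace of codimension at least $s$, so they lie in the kernel of some $\theta_i$.
Then $\pi_i$ maps all of these elements into $P_i$.
Since $w(P_i)=1$, the $m$ values lie in the kernel of $\pi_i$, and so they do not generate $w(G)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
For (i), keep the notation above and put $\kappa=1/(2ns^2\log q)$.
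If $\log_qt\le2s^2$, then $\kappa\log t\le1$, and we can take $G$ to be the direct product of $t$ groups $P\rtimes\Phi$ from Lemma \ref{lemma block} with distinct primes $p$.
Otherwise, let $m\ge0$ be the largest integer with $s(nm+s)\le\log_qt$.
The verbal subgroup in Theorem \ref{theorem examples} needs at least $m+1$ values to generate it, and
$$
m+1>\frac{\log_qt-s^2}{ns}\ge\frac{\log_qt}{2ns}\ge\kappa\log t.
$$
If a generator of the cyclic group $w(G)$ has length $k$, then $k$ values generate $w(G)$.
This gives the bound on the width.

For (ii), some variable has exponent sum $\pm k$ in $w$, with $k\ge1$.
Setting the other variables equal to $1$, we see that every $k$-th power is a value of $w$.
If $H=w(G)$ is abelian and $d(H)\le d$, then $H^k$ consists of values and $|H:H^k|\le k^d$.
Every element of $H/H^k$ is a product of fewer than $k^d$ images of values, so $\wid(w,G)\le k^d$.
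The general case now follows from Theorem \ref{theorem reduction}.
\end{proof}

\section{Proof of Theorem C}
\label{section profinite}

\begin{proof}[Proof of Theorem C]
For (i), suppose that $H$ is topologically generated by $d\ge1$ elements and that at most $t\ge2$ primes divide the order of $H/\overline{H'}$.
If $N$ is an open normal subgroup of $G$, then $w(G/N)=HN/N$.
This group can be generated by $d$ elements, and its abelianization is a continuous quotient of $H/\overline{H'}$.
By Theorem A, there is an integer $m$, independent of $N$, with $\wid(w,G/N)\le m$.

Let $S$ be the set of all products of $m$ elements of $G_w\cup G_w^{-1}$.
Since $1\in G_w$, we have $H\subseteq SN$ for every $N$.
The set $S$ is compact, and therefore
$$
H\subseteq\bigcap_N SN=S\subseteq w(G)\subseteq H.
$$
Thus $w(G)=H$ and $\wid(w,G)\le m$.

For (ii), let $G_m$ be a group given by Theorem \ref{theorem examples} for each $m\ge1$.
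Lemma \ref{lemma block} supplies infinitely many primes, so we can arrange that the cyclic groups $w(G_m)=\langle z_m\rangle$ have pairwise coprime orders.
The Cartesian product $G=\prod_{m\ge1}G_m$ is prosupersoluble, and
$$
\overline{w(G)}=\prod_{m\ge1}w(G_m)
$$
is procyclic.
Since $\|z_m\|>m$ in $G_m$ for every $m$, the element $(z_m)_{m\ge1}$ is not a finite product of elements of $G_w\cup G_w^{-1}$.
Hence it lies in $\overline{w(G)}$ but not in $w(G)$.
\end{proof}

\end{document}
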